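\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rk}[equation]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\et}{\text{\rm \'et}}
\newcommand{\proet}{\text{\rm pro\'et}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\BdR}{B_{\dR}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\DR}{\mathrm{DR}}
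\newcommand{\FF}{\mathrm{FF}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\trop}{\operatorname{trop}}
\newcommand{\ho}{\mathbin{\widehat{\otimes}}}

\title{De Rham comparison and Poincar\'e duality for partially proper rigid varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the de Rham comparison theorem for cohomology with compact support, and its compatibility with Poincar\'e duality, for every smooth partially proper rigid analytic variety over a $p$-adic field and every de Rham $\Q_p$-local system on it. Neither a compactification nor a $\Z_p$-lattice is assumed. The \'etale side has coefficients in Fontaine's ring $B_e$, and on wide opens we determine exactly when $B_e$ can be replaced by $\Q_p$. The main step is a finiteness theorem for the cohomology of wide opens with coefficients in de Rham local systems.
\end{abstract}

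\maketitle
\tableofcontents
\numberwithin{equation}{section}

\section{Introduction}

Let $k$ be a $p$-adic field, with absolute Galois group $G_k$ and completed algebraic closure $C$. Lan, Liu, and Zhu \cite{LLZ} established the de Rham comparison for the cohomology with compact support of de Rham $\Z_p$-local systems, together with its compatibility with Poincar\'e duality. Their results cover smooth algebraic varieties, and more generally smooth Zariski open subsets of proper rigid analytic varieties. This paper removes two of their hypotheses, the compactification and the lattice. We allow all de Rham $\Q_p$-local systems on all smooth partially proper rigid analytic varieties. This class contains the analytifications of smooth algebraic varieties, smooth Stein spaces, and period domains.

In this generality the comparison with $\Q_p$-coefficients is false (see Remark \ref{rem-sharp}). It becomes true when $\Q_p$ is enlarged to $B_e = B_{\cris}^{\varphi = 1}$. Let $\bB_e$ be the corresponding period sheaf. For $? \in \{\emptyset, c\}$, put
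\[
    H^i_{e, ?}(U_C, \bL) := H^i_?(U_{C, \proet}, \bL \otimes_{\Q_p} \bB_e).
\]

\begin{thm}\label{thm-main}
Let $U$ be a smooth partially proper rigid analytic variety of pure dimension $d$ over $k$, let $\bL$ be a de Rham $\Q_p$-local system on $U$, and let $E := D_{\dR}(\bL)$. Then $H^i_{e, c}(U_C, \bL)$ is a free $B_e$-module, and there is a canonical $G_k$-equivariant filtered isomorphism
\begin{equation}\label{eq-main}
    H^i_{e, c}(U_C, \bL) \otimes_{B_e} \BdR \cong H^i_{\dR, c}(U, E) \otimes_k \BdR.
\end{equation}
It has the following properties.
\begin{enumerate}
\item Together with an analogous isomorphism for the usual cohomology, it fits into a commutative square
\[
    \xymatrix{ H^i_{e, c}(U_C, \bL) \otimes_{B_e} \BdR \ar[r]^-\sim \ar[d] & H^i_{\dR, c}(U, E) \otimes_k \BdR \ar[d] \\
    H^i_e(U_C, \bL) \ho_{B_e} \BdR \ar[r]^-\sim & H^i_{\dR}(U, E) \ho_k \BdR. }
\]
\item There is a canonical trace morphism $t_e \colon H^{2d}_{e, c}(U_C, \Q_p(d)) \to B_e$ for which the cup product induces an isomorphism
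\[
    H^{2d - i}_e\bigl(U_C, \bL^\vee(d)\bigr) \cong \Hom_{B_e}\bigl(H^i_{e, c}(U_C, \bL), B_e\bigr).
\]
The comparison isomorphisms carry this pairing to the Poincar\'e duality pairing for de Rham cohomology.
\end{enumerate}
\end{thm}

The left-hand side of \eqref{eq-main} will be identified with $H^i_c(U_C, \bL \otimes \bB_{\dR})$, and is filtered by the images of the groups $H^i_c(U_C, \bL \otimes \Fil^r \bB_{\dR})$. The completed tensor products are limits over an exhaustion of $U$. When $U$ is algebraic and $\bL$ comes from an \'etale $\Z_p$-local system, we have $H^i_{e, c} \cong H^i_{\et, c} \otimes B_e$, and \eqref{eq-main} is the isomorphism of \cite[Thm.~1.1]{LLZ} (see Proposition \ref{prop-alg} and Remark \ref{rem-alg}).

The proofs in \cite{Sch13, DLLZ, LLZ} rest on the primitive comparison theorem, which requires properness. We replace it with a finiteness theorem for \emph{wide opens} (see Definition \ref{def-wide}). The basic example of a wide open is the tube of a proper closed subscheme in the special fiber of a formal model. Every $U$ as above is an increasing union of such tubes.

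\begin{thm}\label{thm-fin}
Let $\bL$ be a de Rham $\Q_p$-local system on a quasi-compact smooth rigid analytic variety $X$ over $k$, let $E := D_{\dR}(\bL)$, and let $U$ be a wide open of $X$. For $? \in \{\emptyset, c\}$, the space $H^i_{\dR, ?}(U, E)$ is finite-dimensional, the module $H^i_{e, ?}(U_C, \bL)$ is finite free, and there is a canonical $G_k$-equivariant filtered isomorphism
\[
    H^i_{e, ?}(U_C, \bL) \otimes_{B_e} \BdR \cong H^i_{\dR, ?}(U, E) \otimes_k \BdR.
\]
\end{thm}

Such finiteness fails for general connections, already for $d + \lambda \, dz / z$ on an open annulus with $\lambda$ a $p$-adic Liouville number. Theorem \ref{thm-fin} also shows how much of the comparison survives with $\Q_p$-coefficients.

\begin{thm}\label{thm-Qp}
In the setting of Theorem \ref{thm-fin}, let $\cE^i_?$ be the vector bundle on the Fargues--Fontaine curve $\FF$ obtained by gluing $H^i_{e, ?}(U_C, \bL)$ to the lattice $\Fil^0(H^i_{\dR, ?}(U, E) \otimes_k \BdR)$.
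\begin{enumerate}
\item The pro-\'etale cohomology $H^i_?(U_C, \bL)$ has a canonical $G_k$-stable filtration whose three graded pieces are $H^1(\FF, \cE^{i - 1}_?)$, a $\BdR^+$-module killed by a power of $t$, and $H^0(\FF, \cE^i_?)$.
\item If $H^i_?(U_C, \bL)$ is finite-dimensional, then it is a de Rham representation, and the period map
\[
    H^i_?(U_C, \bL) \otimes_{\Q_p} \BdR \to H^i_{\dR, ?}(U, E) \otimes_k \BdR
\]
is injective and strict for the filtrations. If $H^{i + 1}_?(U_C, \bL)$ is also finite-dimensional, then this map is an isomorphism.
\end{enumerate}
In particular, the period maps are isomorphisms for all $i$ if and only if $H^i_?(U_C, \bL)$ is finite-dimensional for all $i$.
\end{thm}

Here is the idea of the proof of Theorem \ref{thm-fin}. A wide open is cut out by inequalities on a model function. We show that, once $t$ is inverted, the cohomology of $\bL$ with coefficients in a period sheaf does not change when these inequalities are tightened slightly. This assertion is \'etale local on $X$, so it can be checked on semistable charts, where it reduces to a calculation on annuli. Restriction to the smaller wide open is also a compact operator, and an argument in the style of Cartan and Serre then gives finiteness. The semistable charts come from two recent preprints, on which our results depend: Du's relative $p$-adic monodromy theorem \cite{Du} (proved for curves in \cite{DMY}) and the pointwise criterion of Guo and Yang \cite{GY}.

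For constant coefficients, the finiteness of de Rham cohomology is due to Grosse-Kl\"onne \cite{GK02}. In that case the three theorems are essentially contained in the works of Le Bras \cite{LB}, Colmez--Nizio{\l} \cite{CN}, Bosco \cite{Bos23}, Achinger--Gilles--Nizio{\l} \cite{AGN}, and Colmez--Gilles--Nizio{\l} \cite{CGN}, from which we take the idea of working on the Fargues--Fontaine curve. Still for constant coefficients, Colmez, Gilles, Li, and Nizio{\l} \cite{CGLN} recover filtered de Rham cohomology from pro-\'etale cohomology with compact support, while Colmez, Nizio{\l}, and Shao \cite{CNS} disprove the general $C_{\mathrm{st}}$ conjecture for the usual cohomology. For proper varieties and local systems without lattices, finiteness and duality are proved in \cite{KL16, ALBM, LNRZ}. For nonproper varieties and general coefficients, the comparison for $\bL \otimes \bB_{\dR}$ is known \cite{Bos21}, and \cite{ALBM} provides a duality formalism for solid sheaves. As far as we know, the finiteness in that setting is new, and so is the passage from $\bB_e$ to $\bB_{\dR}$. Theorem \ref{thm-fin} is an analogue of Kedlaya's finiteness theorem for rigid cohomology with coefficients \cite{Ked06}. Our compactness arguments descend from those of Kiehl \cite{Kie67}, Scholze \cite[Sec.~5]{Sch13}, and Kedlaya--Liu \cite{KL16}.

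\subsection*{Outline of this paper}
Section \ref{sec-prelim} introduces wide opens and period sheaves, and proves the compactness of restriction maps. Section \ref{sec-const} proves the constancy of cohomology along model functions. Section \ref{sec-comp} deduces the finiteness and comparison theorems. Section \ref{sec-trace} constructs the trace morphism and proves Poincar\'e duality. Section \ref{sec-alg} specializes to algebraic varieties, and records what is not proved here.

\subsection*{Notation and conventions}
A $p$-adic field is a complete discretely valued field of characteristic zero whose residue field $\kappa$ is perfect of characteristic $p$. Valuations are normalized by $v(p) = 1$. Rigid analytic varieties are regarded as adic spaces, and are assumed separated, taut, and countable at infinity. We write $[X]$ for the Berkovich space of $X$. For quasi-compact opens $W'$ and $W$ of a partially proper variety $U$, the notation $W' \Subset W$ means that $[W']$ lies in the interior of $[W]$ in $[U]$. In that case $W' \Subset W'' \Subset W$ for some $W''$.

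A $\Q_p$-local system is a pro-\'etale sheaf which, locally on $[X]$, has the form $\bT[1/p]$ for a $\Z_p$-local system $\bT$, called a lattice (see \cite{dJ95} and \cite[Sec.~8.4]{KL15}). It is de Rham if these lattices are de Rham in the sense of \cite{Sch13}. The cohomology of $X_C$ is always pro-\'etale. We work in derived $\infty$-categories, so that cones and totalizations are functorial.

\numberwithin{equation}{subsection}

\section{Wide opens and period sheaves}\label{sec-prelim}

\subsection{Wide opens and cohomology with compact support}

\begin{defn}\label{def-wide}
Let $X$ be a quasi-compact smooth variety. A \emph{model function} is a continuous function $\rho \colon [X] \to \R$ which, on each member of some finite covering of $X$ by quasi-compact opens, equals $v(g)$ for an invertible function $g$. For an open interval $\Omega$, let $X_\Omega \subset X$ be the preimage of $\Omega$. For a compact interval $\Lambda$ with rational endpoints, let $X_\Lambda$ be the quasi-compact open with $[X_\Lambda] = \rho^{-1}(\Lambda)$. A \emph{wide open} of $X$ is a subset of the form $X_\Omega$ that is partially proper over $k$.
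\end{defn}

An open coherent ideal $\mathcal{I}$ on a formal model of $X$ defines the model function $v(\mathcal{I}) := \min_{g \in \mathcal{I}} v(g)$.

\begin{lem}\label{lem-exhaust}
Let $W' \Subset W$ be quasi-compact opens of a smooth partially proper variety $U$. Let $\mathfrak{W}$ be a formal model of $W$ containing an open formal model $\mathfrak{W}'$ of $W'$. Then the schematic closure $Z$ of $\mathfrak{W}' / p$ in $\mathfrak{W} / p$ is proper over $\cO_k / p$, and its tube is a wide open of $W$ containing $W'$. Consequently, $U$ is the union of an increasing sequence of wide opens of quasi-compact opens of $U$.
\end{lem}
\begin{proof}
By \cite[Thm.~4.1]{Tem00}, a point of $[W]$ is inner over $k$ exactly when the closure of its specialization is proper. The points of $[W']$ are inner, because $W' \Subset W$ and $U$ has no boundary. Each generic point of $Z$ is the specialization of such a point, so $Z$ is proper. By the same criterion, the tube of $Z$ has no boundary. This tube is the locus $v(\mathcal{I}) > 0$, where $\mathcal{I}$ is the ideal of $Z$.
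\end{proof}

For partially proper $U$, we define the cohomology with compact support of a complex on $U_{C, \proet}$ or $U_{\an}$ by applying $R\Gamma_c([U], -)$ to its direct image on $[U]$ (cf.\ \cite{AGN}). It commutes with increasing unions of partially proper opens. For a wide open $U = X_{(\alpha, \beta)}$ and any coefficients, there is a distinguished triangle
\begin{equation}\label{eq-collar}
    R\Gamma_c(U) \to R\Gamma(U) \to \varinjlim_{\delta \to 0^+} \bigl(R\Gamma(X_{(\alpha, \alpha + \delta)}) \oplus R\Gamma(X_{(\beta - \delta, \beta)})\bigr).
\end{equation}
The opens in the last term are again wide opens of $X$.

\subsection{Period sheaves $\bB_I$ and $\bB_e$}

Let $x := [p^\flat] \in A_{\inf}$ and $t := \log [\varepsilon]$. For $0 < a \leq b$ in $\Z[1/p]$, let $\bA_{[a, b]}$ be the $p$-adic completion of $\bA_{\inf}[p / x^a, x^b / p]$, and let $\bB_{[a, b]} := \bA_{[a, b]}[1/p]$. Their values on $C$ are written $A_{[a, b]}$ and $B_{[a, b]}$. On an affinoid perfectoid object $S$, the sheaf $\bB_{[a, b]}$ has no higher cohomology, and its sections are obtained from $\bA_{\inf}(S)$ by the same recipe (see \cite[Sec.~4]{Bos21}). Since $(p, x)$ is a regular sequence, we have
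\begin{equation}\label{eq-pres}
    \bA_{\inf}(S)[p / x^a, x^b / p] = \bA_{\inf}(S)[y_1, y_2] / (x^a y_1 - p, \; y_1 y_2 - x^{b - a}),
\end{equation}
and the two relations form a regular sequence.

Fix $a \in \Z[1/p]$ with $1/p < a < 1$, and put $I := [a, pa]$ and $J := [pa, pa]$. There are two morphisms $\iota, \varphi \colon \bB_I \to \bB_J$, namely the restriction, and the restriction to $[a, a]$ followed by Frobenius. The element $t$ is invertible in $B_J$, and $\bB_I / t^m = \bB_{\dR}^+ / t^m$. The morphism $\varphi - \iota$ is surjective with kernel $\Q_p$ (see \cite[Prop.~II.2.5]{FS} and \cite[Sec.~4]{Bos21}). This gives exact sequences
\begin{gather}
    0 \to \bB_e \to \bB_I[1/t] \xrightarrow{\varphi - \iota} \bB_J \to 0, \label{eq-Be} \\
    0 \to \Q_p \to \bB_e \oplus \bB_{\dR}^+ \to \bB_{\dR} \to 0, \label{eq-fund}
\end{gather}
the first of which we take as the definition of $\bB_e$. The rings $B_I$, $B_J$, and $B_e$ are principal ideal domains, and $\operatorname{Spec} B_e$ is the complement of the point $\infty$ in $\FF$ (see \cite{FF18}).

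\begin{lem}\label{lem-FF}
\begin{enumerate}
\item A finitely generated module over $B_e$ or $B_I[1/t]$ with a semilinear action of $G_k$ is free. An equivariant map between two such modules is bijective as soon as it is so after tensoring with $\BdR$.
\item Let $H$ be a finite free $B_I[1/t]$-module, and let $H_J$ be a $B_J$-module. Let $\iota, \varphi \colon H \to H_J$ be maps, semilinear over $\iota$ and $\varphi$, whose linearizations are bijective. Then $\varphi - \iota$ is surjective, and its kernel $H_e$ is a finite free $B_e$-module with $H_e \otimes_{B_e} B_I[1/t] = H$.
\end{enumerate}
\end{lem}
\begin{proof}
The only closed point of $\FF$ with a finite $G_k$-orbit is $\infty$, by \cite[Prop.~10.1.1]{FF18}. So the torsion submodule in (1) has empty support, and the module is free. Applying this to kernels and cokernels gives the rest of (1).

In (2), any $B_I$-lattice in $H$ glues to a vector bundle $\cE$ on the adic Fargues--Fontaine curve, and the complex $[H \to H_J]$ is $\varinjlim_n R\Gamma(\FF, \cE(n \infty))$. By GAGA \cite[Prop.~II.2.7]{FS}, this is the module of sections of $\cE$ over $\operatorname{Spec} B_e$.
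\end{proof}

\subsection{Period sheaves $\bB_{\dR}$ and de Rham complexes}

For a $k$-Banach space $V$, put $V \ho \BdR^+ := \varprojlim_m V \ho_k (\BdR^+ / t^m)$ and $V \ho \BdR := (V \ho \BdR^+)[1/t]$. Let $X$ be quasi-compact and smooth, let $\bL$ be de Rham, and let $\DR(E)$ be the filtered de Rham complex of $E = D_{\dR}(\bL)$. Let $\mu \colon X_{C, \proet} \to X_{\an}$ be the projection. The Poincar\'e lemma gives a filtered quasi-isomorphism
\begin{equation}\label{eq-Poin}
    R\mu_*(\bL \otimes \bB_{\dR}) \cong \DR(E) \ho \BdR,
\end{equation}
compatible with $G_k$ and with cup products (see the proof of \cite[Thm.~7.11]{Sch13}, or \cite[Sec.~6]{Bos21}). Since the filtration on $E$ is finite, there is an integer $N_0$ such that
\begin{equation}\label{eq-sandwich}
    t^{N_0} \Fil^0\bigl(\DR(E) \ho \BdR\bigr) \subset \DR(E) \ho \BdR^+ \subset t^{-N_0} \Fil^0\bigl(\DR(E) \ho \BdR\bigr).
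\end{equation}
All filtrations on cohomology groups are defined by taking images.

\begin{lem}\label{lem-dR}
\begin{enumerate}
\item As complexes of sheaves of $k$-vector spaces, $\DR(E)$ and $\DR(E) \ho \BdR^+$ are direct summands of $\DR(E) \ho \BdR$.
\item For an open $U \subset X$, partially proper if $? = c$, the canonical map
\[
    H^i_{\dR, ?}(U, E) \otimes_k \BdR \to H^i_?(U_C, \bL \otimes \bB_{\dR})
\]
is injective and strict for the filtrations.
\item Let $W' \subset W$ be quasi-compact opens such that the restriction map $H^i_{\dR}(W, E) \to H^i_{\dR}(W', E)$ has finite rank. Let $B$ be $\BdR$ or $\BdR^+ / t^m$. Then the image of $H^i(W, \DR(E) \ho B)$ in $H^i(W', \DR(E) \ho B)$ is the $B$-span of the image of $H^i_{\dR}(W, E)$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $k$ is discretely valued, surjections of $k$-Banach spaces split. Hence $\BdR^+ \to C$ has a continuous $k$-linear section. It identifies $V \ho \BdR$ with $(V \ho_k C)((t))$, compatibly with filtrations and functorially in $V$. Call a $k$-linear form $\lambda$ on $\BdR = C((t))$ a test form if it is a continuous function of finitely many coefficients. It induces a morphism $1 \otimes \lambda \colon \DR(E) \ho \BdR \to \DR(E)$. By the Hahn--Banach theorem, the test forms vanishing on $\Fil^m$ separate the points of $\BdR / \Fil^m$. This proves (1) and the injectivity in (2).

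Let $H := H^i_{\dR, ?}(U, E)$, and suppose that $y \in H \otimes \BdR$ maps into $\Fil^r$. If $\lambda$ vanishes on $\Fil^{r - j + 1}$, then $1 \otimes \lambda$ maps $\Fil^r(\DR(E) \ho \BdR)$ into $\Fil^j \DR(E)$. Therefore $y$ vanishes in $(H / \Fil^j) \otimes (\BdR / \Fil^{r - j + 1})$ for every $j$. This means that $y \in \Fil^r(H \otimes \BdR)$.

For (3), compute with the \v{C}ech complexes of compatible finite affinoid coverings. Let $Z$ be the Banach space of $i$-cocycles on $W$. Let $Z'$ be the Banach space of pairs $(z, c)$, where $z \in Z$ and $c$ is a cochain on $W'$ with $z|_{W'} = dc$. By assumption, $Z' \oplus k^h \to Z$ is surjective for suitable cocycles $z_1, \ldots, z_h$. This map splits, so it remains surjective after applying $\ho B$. Finally, $Z \ho B$ is the space of $i$-cocycles of $\DR(E) \ho B$ on $W$.
\end{proof}

\subsection{Integral models and compactness}\label{sec-models}

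Let $A := A_I$. Choose a multiple $\tau \in A$ of $t$ by a power of $p$, and put $f := p \tau$. Then $A[1/f] = B_I[1/t]$. Recall that kernels, cokernels, and images of maps of derived $p$-complete modules are derived $p$-complete, and that such a module vanishes if it is $p$-divisible.

\begin{lem}\label{lem-ghost}
Let $g \in pA$.
\begin{enumerate}
\item A derived $p$-complete $A$-module $Q$ with $Q[1/g] = 0$ is killed by a power of $g$.
\item Let $K_e \to \cdots \to K_0$ be morphisms of derived $p$-complete complexes with cohomology in $e$ fixed consecutive degrees. If each morphism is zero on cohomology after inverting $g$, then their composition is killed by a power of $g$.
\end{enumerate}
\end{lem}
\begin{proof}
The module $Q$ is derived $g$-complete, so (1) is the main result of \cite{Bha19}. In (2), by (1) we may multiply the morphisms by a power of $g$ and assume that they are zero on cohomology. A composition of $e$ such morphisms is zero, by induction on $e$ using truncations.
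\end{proof}

For a $\Z_p$-local system $\bT$ on a quasi-compact smooth variety $W$, consider the derived $p$-adic completion
\[
    M(W, \bT) := \bigl(R\Gamma(W_C, \bT \otimes \bA_{\inf}) \otimes^L_{A_{\inf}} A\bigr)^\wedge_p.
\]
It can be computed with the Koszul resolution given by \eqref{eq-pres}. We have
\[
    M(W, \bT)[1/p] \cong R\Gamma(W_C, \bT \otimes \bB_I).
\]
Indeed, both sides satisfy descent for a hypercovering by affinoid perfectoid objects trivializing $\bT$, and on such objects they agree by \cite[Thm.~6.5]{Sch13}. The derived quotient $M(W, \bT) / (p, x)$ is a Koszul complex on $R\Gamma(W_C, \bT \otimes \cO^+ / p)[y_1, y_2]$. By \cite[Sec.~2.8]{Hub96}, the cohomology of $M(W, \bT)$ therefore lies in a finite range of degrees depending only on $\dim W$.

Now let $\bL$ be a $\Q_p$-local system on $W$. Choose a finite covering by quasi-compact opens $V_j$ with lattices $\bT_j \subset \bL|_{V_j}$. For a nonempty set $\sigma$ of indices, let $V_\sigma := \bigcap_{j \in \sigma} V_j$, with the lattice $\bT_\sigma := \sum_{j \in \sigma} \bT_j$. The complexes $M(V_\sigma, \bT_\sigma)$ form a finite alternating \v{C}ech complex. We call its totalization $M$ a \emph{model} for $(W, \bL)$. It is derived $p$-complete, and $M[1/p] \cong R\Gamma(W_C, \bL \otimes \bB_I)$. Moreover,
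\begin{equation}\label{eq-bc}
\begin{split}
    (M \otimes^L_A A_J)^\wedge_p[1/p] & \cong R\Gamma(W_C, \bL \otimes \bB_J), \\
    (M[1/p])^\wedge_t[1/t] & \cong R\Gamma(W_C, \bL \otimes \bB_{\dR}).
\end{split}
\end{equation}
The first formula holds for both $\iota$ and $\varphi$, because Frobenius is an automorphism of $\bA_{\inf}$. The functors of $M$ in \eqref{eq-bc} are exact and $A$-linear, and they make $f$ invertible.

\begin{prop}\label{prop-compact}
Let $V'_j \Subset V_j$ be finitely many pairs of quasi-compact opens of a smooth partially proper variety, and let $\bL$ be a $\Q_p$-local system with lattices $\bT_j$ on $V_j$. Let $M \to M'$ be the resulting morphism of models for $\bigcup V_j$ and $\bigcup V'_j$. For all $i$ and $n$, there is a finitely generated submodule $F \subset H^i(M')$ such that $p H^i(M)$ maps into $F + p^n H^i(M')$.
\end{prop}
\begin{proof}
First let $W' \Subset W$, and let $\bT$ be a $\Z_p$-local system on $W$. We claim that
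\[
    H^i(W_C, \bT \otimes \cO^+ / p) \to H^i(W'_C, \bT \otimes \cO^+ / p)
\]
has almost finitely generated image (cf.\ \cite[Lem.~5.6]{Sch13}). Take $\mathfrak{W}$, $\mathfrak{W}'$, and $Z$ as in Lemma \ref{lem-exhaust}, and base change them to $\cO_C / p$. The derived direct image of $\bT \otimes \cO^+ / p$ on $\mathfrak{W} / p$ is almost coherent by \cite[Sec.~7]{Zav}. Since $Z \to \mathfrak{W} / p$ is an isomorphism over $\mathfrak{W}' / p$, the map above factors through the cohomology of the derived pullback of this complex to $Z$. That cohomology is almost coherent by the almost proper mapping theorem \cite[Sec.~5.1]{Zav}. The claim follows.

The ring $\cO_C^\flat[y_1, y_2]$ is almost noetherian by \cite[Sec.~2.11]{Zav}. Hence the almost finitely generated $A_{\inf}[y_1, y_2]$-modules killed by a power of $p$ form a Serre subcategory. Call an inverse system of complexes $(K_s)$, indexed by $s \in \Q \cap [0, 1]$, \emph{tight} if the image of $H^i(K_{s'}) \to H^i(K_s)$ lies in this subcategory for all $i$ and all $s < s'$. By inserting an intermediate index, we see that the cone of a morphism of tight systems is tight.

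Choose quasi-compact opens $V_{j, s}$ with $V_{j, 0} = V'_j$ and $V_{j, 1} = V_j$, such that $V_{j, s} \Subset V_{j, s'}$ for $s < s'$. Let $M_s$ be the corresponding models. The system $M_s / (p, x)$ is built by finitely many cones from the systems $R\Gamma(V_{\sigma, s, C}, \bT_\sigma \otimes \cO^+ / p)[y_1, y_2]$, so it is tight by the claim. Then so is $M_s / (p^n, x^m)$, for all $m \geq 1$. For large $m$ we have $x^m \in p^n A$, and so
\[
    H^i(M') / p^n \subset H^i(M' / p^n) \subset H^i\bigl(M' / (p^n, x^m)\bigr).
\]
Thus the image of $H^i(M)$ in $H^i(M') / p^n$ is almost finitely generated. As $p \in x^a A$, the proposition follows.
\end{proof}

\section{Constancy of cohomology along model functions}\label{sec-const}

In this section and the next, $X$ is a quasi-compact smooth variety, $\bL$ is a de Rham $\Q_p$-local system on $X$, and $\rho$ is a model function on $X$, unless otherwise specified. We put
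\[
    \cF := \bL \otimes_{\Q_p} \bB_I[1/t].
\]

\subsection{Statement and reduction to semistable charts}

\begin{thm}\label{thm-const}
There is a finite set $\Sigma \subset \R$ such that, for all nonempty open intervals $\Omega' \subset \Omega$ with $\Sigma \cap \Omega' = \Sigma \cap \Omega$, the restriction
\[
    R\Gamma(X_{\Omega, C}, \cF) \to R\Gamma(X_{\Omega', C}, \cF)
\]
is an isomorphism.
\end{thm}

The proof uses the following three results.

\begin{thm}\label{thm-inputs}
\begin{enumerate}
\item {\rm (Du \cite[Thm.~1.4]{Du}.)} Every point of $X$ has an open neighborhood with a finite \'etale cover on which the stalks of $\bL$ at all classical points are semistable.
\item {\rm (Hartl \cite{Har03}.)} Every quasi-compact smooth variety receives an \'etale surjection from the generic fiber of a strictly semistable formal scheme over the ring of integers of a finite extension of $k$.
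\item {\rm (Guo--Yang \cite[Thm.~1.1]{GY}.)} Let $\bT$ be a $\Z_p$-local system on the generic fiber of a semistable formal scheme $\mathfrak{Y}$. If all its classical stalks are semistable, then $\bT$ is semistable with respect to $\mathfrak{Y}$.
\end{enumerate}
\end{thm}

The conclusion of (3) provides a finite locally free $F$-isocrystal $\cM$ on the absolute log crystalline site of $\mathfrak{Y} / p$, together with an isomorphism of pro-\'etale sheaves
\begin{equation}\label{eq-assoc}
    \bT \otimes \bB_{\cris} \cong \bB_{\cris}(\cM).
\end{equation}
Here the right-hand side is obtained by evaluating $\cM$ on the log PD thickenings $A_{\cris}(S) \to \cO^+(S) / p$, for affinoid perfectoid $S$, and inverting $t$ (see \cite[Def.~3.39]{DLMS}).

By a \emph{chart} we mean an \'etale morphism $Y \to X$ with the following three properties. First, $Y$ is the generic fiber of $\operatorname{Spf} R$, where $R$ is $p$-completely \'etale over
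\[
    R^\square := \cO_{k'}\langle T_0, \ldots, T_r, T_{r + 1}^{\pm 1}, \ldots, T_d^{\pm 1} \rangle / (T_0 \cdots T_r - \pi),
\]
for a finite extension $k' / k$ with uniformizer $\pi$. Second, $\bL|_Y$ has a lattice that is semistable with respect to $\operatorname{Spf} R$. Third, $\rho|_Y$ is a linear combination of the functions $v_i := v(T_i)$, for $0 \leq i \leq r$.

By Theorem \ref{thm-inputs}, every quasi-compact variety \'etale over $X$ is covered by finitely many charts. For the third property, note that $R$ is regular, so that a unit of $R[1/p]$ is, Zariski locally, a unit of $R$ times a monomial in $T_0, \ldots, T_r$. Hence $X$ has an \'etale hypercovering whose terms are finite disjoint unions of charts.

By Section \ref{sec-models}, the cohomology of $\cF$ on the opens $X_{\Omega, C}$ vanishes above a degree independent of $\Omega$. So the cone of the restriction map is zero as soon as it is zero on sufficiently many terms of the hypercovering, and the number of terms needed is fixed. It therefore suffices to prove Theorem \ref{thm-const} for a single chart $Y$. We fix such a chart and, treating the embeddings of $k'$ into $C$ separately, we assume that $k' = k$.

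\subsection{Unipotence along annuli}

The functions $v_i$ define a continuous map
\[
    \trop \colon Y \to \Delta := \bigl\{ (v_0, \ldots, v_r) \in \R_{\geq 0}^{r + 1} : \textstyle\sum_i v_i = v(\pi) \bigr\}.
\]
Consider the open face of $\Delta$ on which exactly $v_0, \ldots, v_s$ are positive, where $s \geq 1$. Let $\mathfrak{j} := (T_0, \ldots, T_s)$. Let $R_0$ be the $p$-completely \'etale algebra over $R_0^\square := W(\kappa)\langle T_{s + 1}, \ldots, T_r, T_{r + 1}^{\pm 1}, \ldots, T_d^{\pm 1} \rangle$ lifting $R / \mathfrak{j}$. The $R^\square$-algebras $R$ and $R^\square \ho_{R_0^\square} R_0$ are \'etale and agree modulo $\mathfrak{j}$. So they have the same $\mathfrak{j}$-adic completion.

Let $\delta > 0$, and let $\Omega_1, \ldots, \Omega_s$ be nonempty open intervals such that
\begin{equation}\label{eq-box}
    \inf \Omega_i > 0 \quad \text{and} \quad \textstyle\sum_i \sup \Omega_i + (r - s) \delta < v(\pi).
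\end{equation}
Let $\Delta(\Omega_\bullet, \delta) \subset \Delta$ be defined by $v_i \in \Omega_i$ for $1 \leq i \leq s$ and $v_j < \delta$ for $s < j \leq r$. These sets form a neighborhood basis at every point of our face. Using the identification of completions and eliminating $T_0$, we obtain
\begin{equation}\label{eq-product}
    \trop^{-1}\bigl(\Delta(\Omega_\bullet, \delta)\bigr) \cong Z_\delta \times \mathbf{A}(\Omega_1) \times \cdots \times \mathbf{A}(\Omega_s).
\end{equation}
Here $\mathbf{A}(\Omega_i)$ is the annulus $v(T_i) \in \Omega_i$, and $Z_\delta$ is the locus $v_{s + 1}, \ldots, v_r < \delta$ in the generic fiber of $R_0 \otimes_{W(\kappa)} \cO_k$.

Let $P$ be the $p$-completed divided power polynomial algebra over $R_0$ in the variables $T_0, \ldots, T_s$. Give it the log structure generated by $T_0, \ldots, T_r$, and the Frobenius lift $\varphi$ that raises every $T_i$ to the $p$-th power. It is a log PD thickening of $R / \mathfrak{j}$. The value $\cM(P)$ is a finite projective $P[1/p]$-module. It has a Frobenius $\varphi$ with bijective linearization, and commuting operators $\nabla_i$ lifting the derivations $T_i \partial / \partial T_i$, with $\nabla_i \varphi = p \varphi \nabla_i$. Let $\mathfrak{a} := \ker(P \to R_0)$ and $D := \cM(P) / \mathfrak{a}$. For $0 \leq i \leq s$, the operator $\nabla_i$ induces an $R_0$-linear endomorphism $N_i$ of $D$. The next lemma is a form of Dwork's trick.

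\begin{lem}\label{lem-Dwork}
The $N_i$ are nilpotent, and there is an isomorphism $\cM(P) \cong D \otimes_{R_0} P$ under which $\nabla_i = N_i \otimes 1 + 1 \otimes T_i \partial / \partial T_i$ for $0 \leq i \leq s$.
\end{lem}
\begin{proof}
The coefficients $c_j$ of the characteristic polynomial of $N_i$ satisfy $c_j = p^j \varphi(c_j)$, and so they vanish for $j > 0$.

Let $H$ be the module of linear maps between two finite projective $P[1/p]$-modules with Frobenius structures as above. It has a semilinear operator $\Phi$, defined by $\Phi(h) \varphi = \varphi h$. Since $\varphi^n(\mathfrak{a}) \subset (p^n)! \, \mathfrak{a}$, the norm of $\Phi^n$ on $\mathfrak{a} H$ is at most $c^n |(p^n)!|$ for some constant $c$. Hence $1 - \Phi$ and $1 - p \Phi$ are bijective on $\mathfrak{a} H$.

By the first bijectivity, Frobenius-equivariant maps modulo $\mathfrak{a}$ lift uniquely to Frobenius-equivariant maps. Lifting the identity of $D$ in both directions gives the isomorphism. The difference $h$ of the two operators in the statement is $P$-linear, vanishes modulo $\mathfrak{a}$, and satisfies $h = p \Phi(h)$. By the second bijectivity, $h = 0$.
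\end{proof}

Let $Y' := Z_\delta \times \mathbf{A}(\Omega_2) \times \cdots \times \mathbf{A}(\Omega_s)$. Let $S$ be an affinoid perfectoid object of $Y'_{C, \proet}$ with compatible systems $T_2^\flat, \ldots, T_d^\flat$ of $p$-power roots of $T_2, \ldots, T_d$. Such objects form a basis of this site. For a compact interval $\Lambda$ with endpoints in $\Z[1/p]$, let $S_\Lambda \to S \times \mathbf{A}(\Lambda)$ be obtained by adjoining compatible $p$-power roots $T_1^\flat$ of $T_1$. It is an affinoid perfectoid torsor under $\Z_p(1)$. Let $\gamma$ be the generator with $\gamma T_1^\flat = \varepsilon T_1^\flat$. Fix one such interval $\Lambda^* \supset \Omega_1$ for which \eqref{eq-box} still holds.

\begin{lem}\label{lem-unip}
There are a finite projective $\bB_I(S)$-module $D_S$, a unipotent automorphism $u$ of $D_S$, and an isomorphism of sheaves
\[
    \cF|_{S_{\Lambda^*}} \cong D_S \otimes_{\bB_I(S)} \bB_I[1/t]|_{S_{\Lambda^*}}
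\]
under which $\gamma$ acts as $u \otimes \gamma$.
\end{lem}
\begin{proof}
Write $\widetilde{S} := S_{\Lambda^*}$ and $T_0^\flat := \pi^\flat / (T_1^\flat \cdots T_r^\flat)$. By \eqref{eq-box}, there is an integer $n$ such that $T_i^{p^n} \in p \cO^+(\widetilde{S})$ for $0 \leq i \leq s$. Let $F$ be the absolute Frobenius. The composition of $R \to \cO^+(\widetilde{S}) / p$ with $F^n$ then factors through $R / \mathfrak{j} = R_0 / p$. By the construction of \eqref{eq-product}, the resulting map is the composition of $R_0 \to \cO^+(S) / p$ with $F^n$. It lifts to a morphism of log PD thickenings
\[
    g \colon P \to A_{\cris}(\widetilde{S}), \qquad g(T_i) = [T_i^\flat]^{p^n} \quad (0 \leq i \leq d).
\]
On $R_0$ this lift is determined by \'etaleness, and so $g|_{R_0}$ factors through $A_{\cris}(S)$. By the isomorphism $F^{n*} \cM \cong \cM$ and Lemma \ref{lem-Dwork}, we obtain
\[
    \bB_{\cris}(\cM)|_{\widetilde{S}} \cong \cM(P) \otimes_{P, g} \bB_{\cris} \cong D \otimes_{R_0, g} \bB_{\cris}.
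\]
The morphism $\gamma g$ differs from $g$ only by multiplying $T_1$ by $[\varepsilon]^{p^n}$ and $T_0$ by $[\varepsilon]^{-p^n}$. By the Taylor formula for log crystals \cite[Sec.~6]{Kat89}, $\gamma$ therefore acts on $D$ as $\exp(p^n t (N_1 - N_0))$, which is unipotent.

Since $a < 1$, there is a canonical morphism $\bB_{\cris}^+ \to \bB_{[a/p, a]}$. Composing it with Frobenius gives a morphism of sheaves of rings $\bB_{\cris} \to \bB_I[1/t]$. The lemma follows by extending scalars in \eqref{eq-assoc} along this morphism.
\end{proof}

\subsection{Cohomology of annuli and proof of constancy}

\begin{prop}\label{prop-annuli}
If $\Omega'_i \subset \Omega_i$ are nonempty open subintervals, then restriction induces an isomorphism between the cohomology of $\cF$ over the preimages in $Y_C$ of $\Delta(\Omega_\bullet, \delta)$ and of $\Delta(\Omega'_\bullet, \delta)$.
\end{prop}
\begin{proof}
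We may change one interval at a time, say $\Omega_1$. By \eqref{eq-product}, it suffices to compare the cohomology of $S \times \mathbf{A}(\Omega_1)$ and $S \times \mathbf{A}(\Omega'_1)$, for each $S$ as above. For $\Lambda = [\alpha, \beta] \subset \Lambda^*$, Lemma \ref{lem-unip} and the Cartan--Leray spectral sequence give
\[
    R\Gamma\bigl(S \times \mathbf{A}(\Lambda), \cF\bigr) \cong \bigl[ D_S \otimes \bB_I(S_\Lambda) \xrightarrow{u \otimes \gamma - 1} D_S \otimes \bB_I(S_\Lambda) \bigr][1/t].
\]
The Banach $\bB_I(S)$-module $\bB_I(S_\Lambda)$ has an orthonormal basis $(e_{\Lambda, m})_{m \in \Z[1/p]}$, where
\[
    e_{\Lambda, m} := [T_1^\flat]^m / x^{\alpha m} \quad (m \geq 0), \qquad e_{\Lambda, m} := [T_1^\flat]^m / x^{\beta m} \quad (m \leq 0).
\]
On the $m$-th component the differential is $[\varepsilon^m] u - 1$. The component with $m = 0$ is independent of $\Lambda$. Let $K_\Lambda$ be the complementary summand. It suffices to show that $K_\Lambda \to K_{\Lambda'}$ is null-homotopic whenever $\Lambda'$ lies in the interior of $\Lambda$. Indeed, passing to the limit then identifies the cohomology over every open subinterval of $\Lambda^*$ with the component $m = 0$.

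Let $|m|$ denote the real absolute value. The restriction map sends $e_{\Lambda, m}$ to $x^{c_m} e_{\Lambda', m}$, where $c_m \geq \eta |m|$ for a fixed $\eta > 0$. So its norm on the $m$-th component decays exponentially in $|m|$.

We claim that, for $m \neq 0$, the quotient $t / ([\varepsilon^m] - 1)$ lies in $B_I$ and has norm $O(1 + |m|)$. If $n = v(m)$, then $[\varepsilon^m] - 1$ and $[\varepsilon^{p^n}] - 1$ differ by a unit of $A_{\inf}$. For each $n$, the latter divides its logarithm $p^n t$ in $B_I$. For $n \leq 0$, it divides $[\varepsilon] - 1$ in $A_{\inf}$, which gives a uniform bound. For large $n$, it equals $\exp(p^n t) - 1$, which is $p^n t$ times a unit of $A$. In this last case $m$ is a nonzero integer, so $p^n \leq |m|$. This proves the claim.

If $(u - 1)^h = 0$, then
\[
    ([\varepsilon^m] u - 1)^{-1} = \sum_{j = 0}^{h - 1} \bigl([\varepsilon^m] (1 - u)\bigr)^j \, ([\varepsilon^m] - 1)^{-j - 1}.
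\]
By the claim, $t^h$ times this operator preserves $D_S$ and has norm $O((1 + |m|)^h)$. After composition with restriction, these operators are therefore uniformly bounded in $m$. Dividing by $t^h$ gives the required homotopy.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-const}]
We have reduced to a chart $Y$, on which $\rho = \ell \circ \trop$ for a linear function $\ell$. Let $\cG$ be the derived direct image of $\cF$ from $Y_{C, \proet}$ to $\Delta$. By Proposition \ref{prop-annuli}, $\varinjlim_\delta H^i(\Delta(\Omega_\bullet, \delta), \cG)$ maps isomorphically to the stalk of $\mathcal{H}^i(\cG)$ at every point of our face with $v_1 \in \Omega_1, \ldots, v_s \in \Omega_s$. Permuting the coordinates, we see that $\mathcal{H}^i(\cG)$ is locally constant, and hence constant, on each open face of $\Delta$.

Let $\Sigma$ be the set of values of $\ell$ at the vertices. We must show that $\cG$ has the same cohomology on $\ell^{-1}(\Omega)$ and on $\ell^{-1}(\Omega')$. By d\'evissage, we may replace $\cG$ with a constant sheaf on a closed face $\Delta'$. The interval $\ell(\Delta')$ has its endpoints in $\Sigma$, so it meets $\Omega$ if and only if it meets $\Omega'$. Thus $\Delta' \cap \ell^{-1}(\Omega)$ and $\Delta' \cap \ell^{-1}(\Omega')$ are either both empty, or both nonempty and convex. The theorem follows.
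\end{proof}

\section{Finiteness and comparison theorems}\label{sec-comp}

\subsection{Finiteness of cohomology}

Let $U = X_\Omega$ be a wide open. We may assume that $\Omega$ is bounded. Write $\Omega$ as a union of compact intervals $\Lambda_0 \subset \Lambda_1 \subset \cdots$ with rational endpoints, each contained in the interior of the next. We arrange that the interior $\Lambda_0^\circ$ is nonempty and contains $\Sigma \cap \Omega$. Put $W_n := X_{\Lambda_n}$ and $U_n := X_{\Lambda_n^\circ}$. Then $U_n \subset W_n \subset U_{n + 1}$ and $W_n \Subset W_{n + 1}$. By Theorem \ref{thm-const}, $\cF$ has the same cohomology on $U$ and on all the $U_n$. Hence, for $m > n$,
\begin{equation}\label{eq-image}
    H^i(U_C, \cF) \xrightarrow{\ \sim\ } \operatorname{Im}\bigl(H^i(W_{m, C}, \cF) \to H^i(W_{n, C}, \cF)\bigr).
\end{equation}
By restricting one finite covering of $X$ with lattices, we obtain compatible models $M(W_n)$ whose cohomology lies in a fixed finite range of degrees.

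\begin{lem}\label{lem-dR-rank}
There is an integer $e \geq 1$ such that $H^i_{\dR}(W_{n + e}, E) \to H^i_{\dR}(W_n, E)$ has finite rank for all $i$ and $n$.
\end{lem}
\begin{proof}
For $m \geq n$, let $K_{m, n}$ be the fiber of $M(W_m) \to M(W_n)$. After inverting $f$, the morphism $K_{m + 1, n + 1} \to K_{m, n}$ factors through the relative cohomology of $\cF$ for the pair $(U_{m + 1}, U_{n + 1})$, which is zero. By Lemma \ref{lem-ghost}, there is an $e$ such that each $K_{m + e, n + e} \to K_{m, n}$ is killed by a power of $f$. By \eqref{eq-bc}, \eqref{eq-Poin}, and Lemma \ref{lem-dR}(1), the corresponding maps on relative de Rham cohomology are zero. Taking $m = n + e + 1$, we see that $H^i_{\dR}(W_{n + e}, E)$ and $H^i_{\dR}(W_{n + e + 1}, E)$ have the same image in $H^i_{\dR}(W_n, E)$.

Since $W_{n + e} \Subset W_{n + e + 1}$, we can choose affinoid coverings for which the restriction $Z_1 \to Z$, from \v{C}ech $i$-cocycles on $W_{n + e + 1}$ to those on $W_{n + e}$, is a compact operator \cite{Kie67}. Let $Z'$ be the Banach space of pairs $(z, c)$ with $z \in Z$ and $z|_{W_n} = dc$. We have shown that $Z' \oplus Z_1 \to Z$ is surjective. By Schwartz's theorem \cite[Sec.~1]{Kie67}, the image of $Z'$ has finite codimension in $Z$, which is the assertion.
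\end{proof}

\begin{prop}\label{prop-fin}
The $B_I[1/t]$-module $H^i(U_C, \cF)$ is finite free.
\end{prop}
\begin{proof}
Choose finitely many pairs $V'_j \Subset V_j$ in $U$, with lattices on the $V_j$, such that the $V'_j$ cover $W_{e + 1}$. The three coverings $\{ V_j \cap W_{e + 1} \}$, $\{ V'_j \cap W_1 \}$, and $\{ V'_j \cap W_0 \}$ define models. Let $H_2 \to H_1 \to H_0$ be their $i$-th cohomology modules, and let $Q' \subset Q$ be the images of $H_2$ and $H_1$ in $H_0$. By \eqref{eq-image}, we have $Q'[1/f] = Q[1/f] \cong H^i(U_C, \cF)$. By Lemma \ref{lem-ghost}(1), there is an $N$ with
\begin{equation}\label{eq-fN}
    f^N Q \subset Q'.
\end{equation}

We first control $Q$ near $t = 0$. The module $H_j[1/p] / t^m$ embeds in the $i$-th cohomology of $\bL \otimes \bB_{\dR}^+ / t^m$ on the corresponding open. By \eqref{eq-sandwich}, multiplication by $t^{2 N_0}$ on that cohomology factors naturally through the cohomology of $\DR(E) \ho (\BdR^+ / t^m)$. By Lemmas \ref{lem-dR-rank} and \ref{lem-dR}(3), the image of $t^{2 N_0} H_2[1/p]$ in $H_1[1/p] / t^m$ is therefore finitely generated, for every $m$. Put $N' := N + 2 N_0$ and take $m = N' + 1$. Using \eqref{eq-fN}, we find a finitely generated submodule $F_1 \subset Q$ such that
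\[
    Q_1 := \tau^{N'} (Q / F_1)
\]
satisfies $(Q_1 / \tau Q_1)[1/p] = 0$. By Lemma \ref{lem-ghost}(1), we have $p^c Q_1 \subset \tau Q_1$ for some $c$. With $c' := (c + 1) N$, it follows that $p^{c'} Q_1 \subset f^N Q_1$.

Next, apply Proposition \ref{prop-compact} to $H_2 \to H_1$ with $n = c' + 2$. Together with \eqref{eq-fN}, it gives a finitely generated $F_2 \subset Q$ with $p f^N Q \subset F_2 + p^{c' + 2} Q$. Let $Q_2$ be the image of $Q_1$ in $Q / (F_1 + F_2)$. Then
\[
    p^{c' + 1} Q_2 \subset p f^N Q_2 \subset p^{c' + 2} Q_2.
\]
So the derived $p$-complete module $p^{c' + 1} Q_2$ is $p$-divisible, and it vanishes. Hence $Q[1/f]$ is generated by $F_1 + F_2$. It is free by Lemma \ref{lem-FF}(1).
\end{proof}

\subsection{Change of period sheaves}

\begin{prop}\label{prop-bc}
For $? \in \{\emptyset, c\}$, the module $H := H^i_?(U_C, \cF)$ is finite free over $B_I[1/t]$, and the canonical maps
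\begin{gather*}
    H \otimes_{B_I[1/t]} B_J \to H^i_?(U_C, \bL \otimes \bB_J) \qquad (\text{for both $\iota$ and $\varphi$}), \\
    H \otimes_{B_I[1/t]} \BdR \to H^i_?(U_C, \bL \otimes \bB_{\dR}) \leftarrow H^i_{\dR, ?}(U, E) \otimes_k \BdR
\end{gather*}
are isomorphisms.
\end{prop}
\begin{proof}
First let $? = \emptyset$. Choose a homogeneous basis of $H^*(U_C, \cF)$, and let $L$ be the graded free $A$-module on this basis, with zero differential. For any given $m$, after multiplying the basis by a power of $f$, we obtain a morphism $L \to M(W_m)$. For $n \leq m$, let $K_n$ be the cone of $L \to M(W_n)$. By \eqref{eq-image}, the morphism $K_{n + 1} \to K_n$ is zero on cohomology after inverting $f$. By Lemma \ref{lem-ghost}, $K_{n + e'} \to K_n$ is killed by a power of $f$, for some $e'$ independent of $m$ and $n$. So it becomes zero under the functors in \eqref{eq-bc}.

It follows that $H \otimes B_J$ maps pro-isomorphically to $\{ H^i(W_{n, C}, \bL \otimes \bB_J) \}_n$, and similarly for $\BdR$ and $\bB_{\dR}$. Taking derived limits proves the assertions for the maps out of $H$.

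By Lemmas \ref{lem-dR} and \ref{lem-dR-rank}, the maps
\[
    H^i_{\dR}(W_n, E) \otimes_k \BdR \to H^i(W_{n, C}, \bL \otimes \bB_{\dR})
\]
also form a pro-isomorphism. By Lemma \ref{lem-dR-rank}, the system $\{ H^i_{\dR}(W_n, E) \}_n$ is pro-isomorphic to its system of stable images, which are finite-dimensional with surjective transition maps. Their dimensions are bounded by the rank of $H$. So this system is essentially constant, with value $H^i_{\dR}(U, E)$. This settles the case $? = \emptyset$.

For $? = c$, use the triangle \eqref{eq-collar} and the five lemma. Here $B_J$ and $\BdR$ are flat over $B_I[1/t]$, and for $\cF$ the direct system in \eqref{eq-collar} is eventually constant by Theorem \ref{thm-const}. Freeness follows from Lemma \ref{lem-FF}(1).
\end{proof}

\subsection{Comparison of cohomology}

\begin{proof}[Proof of Theorem \ref{thm-fin}]
By \eqref{eq-Be}, Proposition \ref{prop-bc}, and Lemma \ref{lem-FF}(2), the module $H^i_{e, ?}(U_C, \bL)$ is finite free, and its base change to $B_I[1/t]$ is $H^i_?(U_C, \cF)$. Proposition \ref{prop-bc} then gives the comparison isomorphism, and with it the finiteness of de Rham cohomology. The filtrations correspond by Lemma \ref{lem-dR}(2).
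\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}, except for part (2)]
By Lemma \ref{lem-exhaust}, write $U$ as an increasing union of wide opens $U^{(n)}$. The isomorphism \eqref{eq-main} is the direct limit of the isomorphisms for the $U^{(n)}$. The images of the modules $H^i_{e, c}(U^{(n)}_C, \bL)$ exhaust $H^i_{e, c}(U_C, \bL)$, and their successive quotients are free by Lemma \ref{lem-FF}(1). So $H^i_{e, c}(U_C, \bL)$ is free.

By the same lemma, a decreasing chain of $G_k$-stable submodules of $H^i_e(U^{(n)}_C, \bL)$ is eventually constant. So the Mittag-Leffler condition holds, and $H^i_e(U_C, \bL) = \varprojlim_n H^i_e(U^{(n)}_C, \bL)$. The same is true for de Rham cohomology, by finite-dimensionality. We define the completed tensor products in (1) by tensoring with $\BdR$ before taking these limits. Both are then identified with $H^i(U_C, \bL \otimes \bB_{\dR})$. The square commutes because both columns are identified with the map $H^i_c(U_C, \bL \otimes \bB_{\dR}) \to H^i(U_C, \bL \otimes \bB_{\dR})$.
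\end{proof}

\begin{cor}
In the setting of Theorem \ref{thm-main}, let $W \subset U$ be a quasi-compact open. Then the overconvergent de Rham cohomology $\varinjlim_{W \Subset W'} H^i_{\dR}(W', E)$ is finite-dimensional.
\end{cor}
\begin{proof}
Choose $X$ with $W \Subset X$, and a formal model of $X$ in which $W$ corresponds to an open subset. Let $\mathcal{I}$ be the ideal of the complement of this subset, and let $\rho := v(\mathcal{I})$. Then $\rho \geq 0$, and $\rho$ vanishes exactly on $[W]$. For small $\delta > 0$, the opens $X_{(-1, \delta)}$ are wide opens, and they are cofinal among the neighborhoods of $[W]$. Their de Rham cohomology is finite-dimensional and eventually constant, by Theorem \ref{thm-const} and Proposition \ref{prop-bc}.
\end{proof}

\subsection{Cohomology with $\Q_p$-coefficients}

\begin{proof}[Proof of Theorem \ref{thm-Qp}]
Write $H^i_e$, $H^i_+$, and $H^i$ for the cohomology, with support condition $?$, of the tensor products of $\bL$ with $\bB_e$, $\bB_{\dR}^+$, and $\bB_{\dR}$. By \eqref{eq-fund}, there is a long exact sequence
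\[
    \cdots \to H^i_?(U_C, \bL) \to H^i_e \oplus H^i_+ \to H^i \to H^{i + 1}_?(U_C, \bL) \to \cdots.
\]
By Theorem \ref{thm-fin}, $H^i_e$ embeds in $H^i$, and the image of $H^i_+$ is the lattice $\Fil^0$. So the cokernel of the middle map is $H^1(\FF, \cE^i_?)$. Its kernel is an extension of $H^i_e \cap \Fil^0 = H^0(\FF, \cE^i_?)$ by $\ker(H^i_+ \to H^i)$. This last module is killed by $t^{2 N_0}$, by \eqref{eq-sandwich} and Lemma \ref{lem-dR}(1). This proves (1).

By the classification of vector bundles \cite[Thm.~8.2.10]{FF18}, $H^0(\FF, \cE)$ is finite-dimensional only if $\cE$ has no positive slope. Likewise, $H^1(\FF, \cE)$ is finite-dimensional only if $\cE$ has no negative slope, and in that case it vanishes. A nonzero $\BdR^+$-module is infinite-dimensional over $\Q_p$.

Suppose that $V := H^i_?(U_C, \bL)$ is finite-dimensional. Then $V = H^0(\FF, \cE^i_?)$ by (1), and $V \otimes \cO_{\FF}$ is the subbundle of slope zero in $\cE^i_?$. Completing at $\infty$ shows that the period map is injective and strict. A $G_k$-stable subspace of $H^i_{\dR, ?}(U, E) \otimes_k \BdR$ is spanned by its invariants, so $V$ is de Rham. If $H^{i + 1}_?(U_C, \bL)$ is also finite-dimensional, then $\cE^i_?$ has no negative slope, and so $\cE^i_? = V \otimes \cO_{\FF}$.
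\end{proof}

\begin{rk}\label{rem-sharp}
Neither hypothesis in Theorem \ref{thm-Qp}(2) can be dropped. Let $U$ be the disc $v(z) > 1$ inside the disc $v(z) \geq 1$. For $c \in \cO_C$, the Kummer class of $1 + cz$ has Hodge--Tate image $d \log(1 + cz)$. These classes span an infinite-dimensional subspace of $H^1(U_C, \Q_p(1))$, whereas $H^1_{\dR}(U) = 0$. Next, let $\bL$ be the Kummer extension of $\Q_p$ by $\Q_p(1)$ defined by $1 + z$. It does not split over $U_C$, so $H^0(U_C, \bL)$ has dimension one. But $\log(1 + z)$ converges on $U$, so $H^0_{\dR}(U, E)$ has dimension two.
\end{rk}

\begin{rk}
By Theorem \ref{thm-fin}, the equivariant bundles $\cE^i_?$ are de Rham. By the $p$-adic monodromy theorem in the form of \cite[Sec.~10.6]{FF18}, they are potentially semistable. Thus $H^i_{\dR, ?}(U, E)$ underlies a canonical filtered $(\varphi, N, G_k)$-module. This provides a Hyodo--Kato structure for arbitrary de Rham coefficients.
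\end{rk}

\section{Trace morphisms and Poincar\'e duality}\label{sec-trace}

In this section $U$, $\bL$, and $E$ are as in Theorem \ref{thm-main}. We identify $D_{\dR}(\Q_p(d))$ with $\cO_U$ in the canonical way.

\subsection{Poincar\'e duality for de Rham cohomology}

Let $V$ be a smooth Stein space of pure dimension $d$, and let $E'$ be a vector bundle on $V$. By Serre duality \cite{vdP92, Bey97}, $R\Gamma_c(V, E'^\vee \otimes \Omega^d)[d]$ is the continuous dual of the Fr\'echet space $E'(V)$. The trace defining this duality is compatible with open immersions and vanishes on exact forms (see also \cite[Sec.~4]{GK00}). Choose a countable locally finite covering of $U$ by Stein opens $V_j$; their finite intersections $V_\sigma$ are Stein. Since $R\Gamma_c(U, -)$ is the homotopy colimit of the $R\Gamma_c(V_\sigma, -)$, these traces glue to the usual trace morphism
\[
    t_{\dR} \colon H^{2d}_{\dR, c}(U, \cO_U) \to k.
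\]

\begin{lem}\label{lem-PD-dR}
The cup product and $t_{\dR}$ induce an isomorphism
\[
    H^{2d - i}_{\dR}(U, E^\vee) \cong \Hom_k\bigl(H^i_{\dR, c}(U, E), k\bigr).
\]
\end{lem}
\begin{proof}
By passing to limits, we may assume that $U$ is a wide open as in Theorem \ref{thm-fin}. The \v{C}ech complex of $\DR(E^\vee)$ for $\{ V_j \}$ is a complex of Fr\'echet spaces. By the above, its continuous dual computes $R\Gamma_{\dR, c}(U, E)[2d]$. Its cohomology is finite-dimensional by Theorem \ref{thm-fin}, so its differentials are strict with closed images. By the Hahn--Banach theorem, the cohomology of its dual is the dual of its cohomology.
\end{proof}

\subsection{Poincar\'e duality with $B_e$-coefficients}

\begin{prop}\label{prop-trace}
Via \eqref{eq-main}, the map $t_{\dR} \otimes 1$ sends $H^{2d}_{e, c}(U_C, \Q_p(d))$ into $B_e \subset \BdR$.
\end{prop}
\begin{proof}
We may pass to a connected component and to a finite extension of $k$. So we may assume that $U$ is geometrically connected and contains an open polydisc $\mathbf{D}$. Embed $\mathbf{D}$ also in the projective space $\mathbf{P}^d$. By Lemma \ref{lem-PD-dR}, the maps $t_{\dR}$ for $\mathbf{D}$, $U$, and $\mathbf{P}^d$ are isomorphisms, and they are compatible with extension by zero. By \eqref{eq-main} and Lemma \ref{lem-FF}(1), the maps
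\[
    H^{2d}_{e, c}(U_C, \Q_p(d)) \leftarrow H^{2d}_{e, c}(\mathbf{D}_C, \Q_p(d)) \to H^{2d}_e(\mathbf{P}^d_C, \Q_p(d))
\]
are therefore isomorphisms. We are reduced to $U = \mathbf{P}^d$. By \cite[Thm.~4.4.1]{LLZ}, the class $t_{\dR}^{-1}(1) \otimes 1$ is then the image of a generator of $H^{2d}_{\et}(\mathbf{P}^d_C, \Q_p(d))$. By Lemma \ref{lem-FF}(1), this invariant class generates $H^{2d}_e(\mathbf{P}^d_C, \Q_p(d))$ over $B_e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}(2)]
Define $t_e$ to be the map in Proposition \ref{prop-trace}. The comparison isomorphisms are induced by $\bB_e \to \bB_{\dR}$ and by \eqref{eq-Poin}, so they respect cup products. Hence the two pairings correspond.

For each wide open $U^{(n)}$ of an exhaustion, the duality map is a $G_k$-equivariant map of finite free $B_e$-modules. By Lemma \ref{lem-PD-dR}, it is bijective after tensoring with $\BdR$. So it is bijective, by Lemma \ref{lem-FF}(1). Taking the inverse limit over $n$ completes the proof.
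\end{proof}

\numberwithin{equation}{section}

\section{The case of smooth algebraic varieties}\label{sec-alg}

Let $U$ be a smooth algebraic variety of pure dimension $d$ over $k$. Then $U^{\an}$ is partially proper, so Theorem \ref{thm-main} applies to every de Rham $\Q_p$-local system on $U^{\an}$. For the local systems considered in \cite{LLZ}, it specializes as follows.

\begin{prop}\label{prop-alg}
Let $\bT$ be a de Rham $\Z_p$-local system on $U_{\et}$, and let $\bL := \bT^{\an}[1/p]$. For $? \in \{\emptyset, c\}$, there are canonical isomorphisms
\begin{gather*}
    H^i_{e, ?}(U^{\an}_C, \bL) \cong H^i_{\et, ?}(U_{\overline{k}}, \bT) \otimes_{\Z_p} B_e, \\
    H^i_{\dR, ?}(U^{\an}, E) \cong H^i_{\dR, ?}\bigl(U, D_{\dR}^{\mathrm{alg}}(\bT)\bigr).
\end{gather*}
Under these, the comparison isomorphisms of Theorem \ref{thm-main} become those of \cite[Thm.~1.1]{DLLZ} and \cite[Thm.~1.1]{LLZ}.
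\end{prop}
\begin{proof}
First let $? = \emptyset$. The connection $D_{\dR}^{\mathrm{alg}}(\bT)$ is regular with rational exponents by \cite[Thm.~3.2.7]{DLLZ}. So its algebraic and rigid analytic de Rham cohomology agree, by \cite[Ch.~4, Sec.~4]{AB01}. In particular, $H^i_{\dR}(U^{\an}, E)$ is finite-dimensional. The inverse systems in the proof of Theorem \ref{thm-main} are then essentially constant, so $H^i_e(U^{\an}_C, \bL)$ is finite free and no completion is needed.

The isomorphism of \cite{DLLZ} comes from the logarithmic Poincar\'e lemma, which restricts to \eqref{eq-Poin} over $U^{\an}$. Hence the canonical map $H^i_{\et}(U_{\overline{k}}, \bT) \otimes B_e \to H^i_e(U^{\an}_C, \bL)$ is compatible with the two comparison isomorphisms. It is bijective by Lemma \ref{lem-FF}(1).

For $? = c$, take the transposes of these isomorphisms for $\bT^\vee(d)$. They have the stated property because both comparison theorems are compatible with Poincar\'e duality.
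\end{proof}

\begin{rk}\label{rem-alg}
Three limitations should be noted. First, for nonproper algebraic $U$, the filtration in \eqref{eq-main} is that of the analytic de Rham complex. In general it differs from the logarithmic Hodge filtration of \cite{LLZ}, and we do not reprove the statements made there about that filtration. Second, our duality theorem assumes that $\bL$ is de Rham, whereas \cite[Thm.~1.3]{LLZ} does not. Third, for algebraic $U$ and a de Rham local system on $U^{\an}$ without a lattice, we prove the comparison and the duality, but not that the cohomology of all of $U^{\an}$ has finite rank.
\end{rk}

\end{document}
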